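\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,geometry,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newcommand{\sm}{\setminus}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\core}{core}

\title{How to determine the treewidth of a random graph with a fixed degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G(\cD)$ be chosen uniformly among the simple graphs with degree sequence $\cD=(d_1,\dots,d_n)$. We determine the treewidth of $G(\cD)$ up to an absolute constant factor, for every $\cD$. Delete the vertices in decreasing order of degree, and stop at the first $k$ such that, after $k$ deletions, removing $k$ edges is enough to leave at most one cycle in each component. We prove that the treewidth has the order of $k$, up to an additive error with an exponential tail. Under a standard condition on the largest degrees, we deduce bounds of Molloy--Reed type that involve only $\cD$. They show, for instance, that a power law with exponent $2$ gives treewidth of order $n/\log n$.
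\end{abstract}

\section{Introduction}

The treewidth of a network governs the cost of many exact algorithms on it, from dynamic programming to inference in graphical models. Its order of magnitude is known for the Erd\H os--R\'enyi random graph and for random regular graphs. These models have no hubs, whereas real networks often do, and hubs are the vertices most likely to form small separators. This leads one to ask for the treewidth of $G(\cD)$, the uniformly random simple graph on $\{1,\dots,n\}$ in which vertex $i$ has degree $d_i$.

Joos, Perarnau, Rautenbach and Reed~\cite{JPRR} showed that $G(\cD)$ can be analysed with essentially no hypothesis on $\cD$, and used this to decide when it has a giant component. Their idea is to replace the configuration model by switchings, performed on the multigraph obtained by suppressing the vertices of degree~$2$, and to treat the vertices of high degree in a separate step. We use this idea to determine the treewidth of $G(\cD)$ for all degree sequences.

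Throughout, $\cD$ is the degree sequence of some simple graph, $d_1\ge\dots\ge d_n\ge1$, and $M=\sum_i d_i$. We write $\tw(H)$ for the treewidth of a graph $H$, and $v(H)$ and $e(H)$ for its numbers of vertices and edges.

\subsection{The Expansion Approach}

A graph of small treewidth has a small set of vertices whose deletion leaves only small components. The usual way to bound the treewidth of a random graph from below is to show that every balanced cut has many edges, and then to divide by the maximum degree.

For general degree sequences this does not work. If $\cD=(n-1,3,\dots,3)$, then $G(\cD)$ consists of one vertex joined to a union of cycles. It has minimum degree $3$ and is an edge expander, yet its treewidth is $3$. Nor is it enough to remove the hubs once. What remains may be dominated by new hubs, and this may recur on a number of scales that grows with $n$.

\subsection{Our Criterion}

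The \emph{excess} of a graph $H$ is
$$\ex(H)=\max\{e(H')-v(H'):H'\subseteq H\},$$
where $H'$ may be empty. It is the least number of edges whose removal leaves at most one cycle in each component. Let $T_k$ be the set of vertices $i\le k$, so that $T_k$ consists of $k$ vertices of highest degree when $k\le n$. For a graph $G$ with degree sequence $\cD$, we define
$$\varphi(G)=\min_{k\ge0}\big(k+\ex(G-T_k)\big).$$
If $k$ is the least integer with $\ex(G-T_k)\le k$, then $k\le\varphi(G)\le2k$.

Graphs of excess $0$ have treewidth at most $2$, so $\tw(G)\le\varphi(G)+2$ for every $G$. For individual graphs this bound can be very poor, as a disjoint union of copies of $K_4$ shows. Our main result is that it has the correct order for almost all graphs with any given degree sequence.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for every degree sequence $\cD$ and every positive integer $t$, the graph $G=G(\cD)$ satisfies
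$$\frac{\varphi(G)}{C}-t\le\tw(G)\le\varphi(G)+2$$
with probability at least $1-e^{-t}$.
\end{theorem}

One computes $\varphi(G)$ in almost linear time by inserting the vertices in reverse order and maintaining the components. Thus treewidth can be approximated within a constant factor on average, for every degree sequence. In the worst case this is impossible in polynomial time, assuming the Small Set Expansion conjecture~\cite{WAPL}. Since a graph of excess $0$ has tree-depth $O(\log n)$, the theorem also gives the order of the pathwidth and the tree-depth when $\varphi(G)\ge\log n$.

The parameter $\varphi$ is a statistic of the graph, and we do not have a closed formula for it that is valid for all $\cD$. We can estimate it from $\cD$ alone when the sum $\Lambda$ of the $d_1$ largest degrees is $o(M)$. For $\rho>0$, let
$$\kappa_\rho(\cD)=\min\Big\{k\ge0:\sum_{i>k}d_i(d_i-1)\le\rho M\Big\}.$$

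\begin{theorem}\label{thm:explicit}
For every $0<\epsilon<1$ there is a $c>0$ such that, if $\Lambda=o(M)$ and $\omega\to\infty$, then with probability $1-o(1)$,
$$c\,\kappa_{1+\epsilon}(\cD)-\omega\le\tw(G(\cD))\le\kappa_{1-\epsilon}(\cD)+\omega.$$
\end{theorem}

In other words, the treewidth is governed by the number of hubs that must be removed before the Molloy--Reed condition~\cite{MR} fails. The two bounds have the same order for many sequences, including the power laws of Section~\ref{sec:app}.

\subsection{The Special Role of the Vertices of Highest Degree}

Let $f(H)$ be the least size of a set $S$ of vertices with $\ex(H-S)=0$. Then $\tw(G)\le f(G)+2$ and $f(G)\le\varphi(G)$. Theorem~\ref{thm:main} combines two statements. The first is that, up to a constant factor, separating a random graph is as expensive as destroying its excess.

\begin{theorem}\label{thm:sep}
There is an integer $C_1\ge1$ such that, for every $\cD$ and every positive integer $t$, the probability that $\tw(G(\cD))\le t$ and $f(G(\cD))\ge C_1t$ is at most $e^{-2t}$.
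\end{theorem}

The second is that the $t$ vertices of highest degree destroy the excess almost as well as any $t$ vertices chosen after seeing the graph.

\begin{theorem}\label{thm:hubs}
There is an integer $C_2\ge1$ such that, for every $\cD$ and every positive integer $t$, the probability that $f(G(\cD))\le t$ and $\ex(G(\cD)-T_t)\ge C_2t$ is at most $e^{-2t}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C=C_1(1+C_2)$. For a positive integer $s$, apply Theorem~\ref{thm:sep} with $s$ and Theorem~\ref{thm:hubs} with $C_1s$. This shows that $\tw(G)\le s$ and $\varphi(G)>Cs$ both hold with probability at most $2e^{-2s}$. The sum of these bounds over $s\ge t$ is at most $e^{-t}$. If none of these events occurs, then $\varphi(G)\le C\max\{\tw(G),t\}$.
\end{proof}

\subsection{Previous Results}

Kloks~\cite{Kloks} proved that the Erd\H os--R\'enyi graph has linear treewidth once its average degree exceeds a certain constant. Gao~\cite{Gao} lowered the constant, and also treated preferential attachment graphs with sufficiently many edges. Lee, Lee and Oum~\cite{LLO} showed that any fixed average degree above $1$ suffices, and Do, Erde and Kang~\cite{DEK} obtained the order $\epsilon^3n$ for average degree $1+\epsilon$ in the barely supercritical range. Random regular graphs were considered by Perarnau and Serra~\cite{PS}. Krivelevich~\cite{Kri} showed that locally sparse graphs with enough edges contain large expanders, which gives linear treewidth in models with light tails. In all these results, no small set of vertices carries most of the relevant edges.

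For unrestricted degree sequences, the criterion of~\cite{JPRR} has been followed by results on the diameter~\cite{AC}, on the probability of being connected~\cite{ARYu}, and on mixing times~\cite{ARYa}. As the example above shows, these parameters do not control vertex separators. We know of no earlier determination of the treewidth for unrestricted degree sequences, nor for all those with $\Lambda=o(M)$.

Deleting the vertices of highest degree is a classical way of attacking a network~\cite{AJB,CEBH}, and its effect on the giant component has been analysed under regularity conditions~\cite{Janson}. Theorem~\ref{thm:hubs} concerns the opposite direction, since it compares this attack with all others.

\subsection{Future Directions}

Our constants are very large, and it would be interesting to know the best value of $C$. The largest complete minor of $G$ has order $O\big(1+\min_k(k+\sqrt{\ex(G-T_k)})\big)$. We do not know whether this is tight for $G(\cD)$ up to a logarithmic factor. A qualitative statement in this direction is given in Corollary~\ref{cor:minor}.

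\section{A Proof Sketch}

\subsection{The Approach}

Suppose that $G$ has small treewidth but $f(G)$ is large. Then deleting a small set $S$ leaves several separate pieces, each with a large value of $f$. For a fixed $S$, a switching argument in the manner of~\cite{JPRR} shows that this is unlikely.

The difficulty is the union bound over $S$. The probability that we obtain depends on the excess $x$ of $G-S$, which may be tiny compared with $n$, so we cannot afford a factor $\binom n{|S|}$. We show that, in effect, there are only $O(1)^{|S|}\binom{x+|S|}{|S|}$ choices. The reason is that a set which destroys much of the excess must contain hubs, and hubs are easy to guess.

For Theorem~\ref{thm:hubs}, suppose that a small set $X$ destroys the excess while $T_t$ does not. We let the vertices of $X\sm T_t$ trade edges at random with vertices of $T_t\sm X$. This copies many cycles of $G-T_t$ into $G-X$, and the trades are very unlikely to be undone. The same guessing argument pays for the choice of $X$.

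Theorem~\ref{thm:explicit} then reduces to estimating an excess, which we do with an exploration process.

\subsection{Cores and Threads}

A component is \emph{cyclic} if it is a cycle. We obtain $\core(H)$ from $H$ by repeatedly deleting vertices of degree at most $1$, and then deleting the cyclic components. It is an induced subgraph, and it contains every subgraph of $H$ with minimum degree at least $2$ and no cyclic component. In particular, $\core(H-S)=\core(\core(H)-S)$.

A \emph{branch vertex} of $H$ is a vertex of degree at least $3$ in $\core(H)$. Equivalently, it has degree at least $3$ in some subgraph of minimum degree at least $2$. The edges of the core are partitioned into \emph{threads}. These are the paths and cycles that start and end at branch vertices and whose internal vertices have degree $2$ in the core. The following facts are immediate.

\begin{observation}\label{obs}
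Let $K=\core(H)$.
\begin{enumerate}[(a)]
\item Both $\ex$ and $f$ are monotone under taking subgraphs, are additive over components, and have the same value on $H$ and $K$. Deleting an edge lowers $\ex$ by at most $1$, and deleting a vertex lowers $f$ by at most $1$.
\item We have $\sum_{v\in V(K)}(d_K(v)-2)=2\ex(H)$. Hence the degrees in $K$ of the branch vertices sum to at most $6\ex(H)$.
\item The value $f(H)$ is at most $\ex(H)$, and at most the number of branch vertices.
\item For every set $S$, we have $\ex(H)\le\ex(H-S)+\sum_{v\in S\cap V(K)}(d_K(v)-1)$.
\end{enumerate}
\end{observation}

\section{Switching}

Fix a vertex set $Y$ and prescribe a degree of at least $2$ for each of its vertices. Let $\Omega$ be the set of graphs on $Y$ with these degrees and no cyclic component. Each graph in $\Omega$ is its own core. All of them have the same excess $x$ and the same branch vertices, say $N$ in number.

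Let $\eta=2^{-100}$ and let $r$ be a positive integer. We call $H\in\Omega$ \emph{$r$-split} if some union $H_1$ of components of $H$ has at most $\eta N$ branch vertices and satisfies
$$f(H_1)\ge8r\qquad\text{and}\qquad\ex(H_1)\le x/2.$$

\begin{lemma}\label{lem:split}
If $x>0$, then at most $2e^{-8r}(4r/x)^r|\Omega|$ graphs in $\Omega$ are $r$-split.
\end{lemma}

\begin{proof}
Fix a set $B$ of $s$ branch vertices, where $8r\le s\le\eta N$, and let $B'$ consist of the other branch vertices. A thread is \emph{crossing} if it has one end in $B$ and one in $B'$. As in~\cite{JPRR}, we compare graphs according to the number of crossing threads.

Let $uu'$ be the first edge of a thread from $u\in B$ to a vertex of $B$, and let $zz'$ be the first edge of a thread from $z\in B'$ to a vertex of $B'$. If neither $uz'$ nor $zu'$ is an edge, we may \emph{switch}, by deleting $uu'$ and $zz'$ and adding $uz'$ and $zu'$. This replaces the two threads by two crossing threads with the same four ends, and leaves all other threads unchanged. The new graph is again in $\Omega$. The switching can be recovered from the new graph and the ordered pair of new threads, because $uz'$ is the edge of the first at its end in $B$, and $zu'$ is the edge of the second at its end in $B'$.

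Let $\cA_0$ be the set of graphs that are $r$-split with a witness $H_1$ whose set of branch vertices is $B$. Let $\cA_{k+1}$ be the set of graphs obtained from a graph in $\cA_k$ by one switching. Every graph in $\cA_k$ has exactly $2k$ crossing threads. So a graph in $\cA_{k+1}$ arises from at most $(2k+2)^2$ switchings.

\begin{claim}\label{cl:1}
If $k<5s/4$, then every graph in $\cA_k$ admits at least $sN/12$ switchings.
\end{claim}
\begin{proof}
At least $s-2k/3\ge s/6$ vertices $u\in B$ are ends of at most two crossing threads. Each has degree at least $3$, so there is an edge $uu'$ on a thread with both ends in $B$. At least $N-s-2k\ge N/2$ vertices $z\in B'$ are ends of no crossing thread, and for these $zu'$ is not an edge. A neighbour $z'$ of $z$ is adjacent to $u$ only if the edge $uz'$ is itself a crossing thread. This rules out at most two of the at least three neighbours of $z$.
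\end{proof}

\begin{claim}\label{cl:2}
If $k<r$, then every graph in $\cA_k$ admits at least $rx$ switchings.
\end{claim}
\begin{proof}
Let $H\in\cA_k$ be obtained from a graph in $\cA_0$ with witness $H_1$. Let $W$ be the set of vertices of $B$ that are ends of crossing threads of $H$, so $|W|\le2k$. Crossing threads are never modified, so each vertex of $B\sm W$ has the same neighbours in $H$ as in $H_1$.

Let $W'$ be the set of vertices of $B\sm W$ with a neighbour outside $W$. In $H_1-(W\cup W')$ the remaining vertices of $B$ are isolated, so this graph has maximum degree at most $2$. Hence $|W|+|W'|\ge f(H_1)\ge8r$, and $|W'|\ge r$.

For $u\in W'$ choose a neighbour $u'\notin W$. Neither $u$ nor $u'$ lies on a crossing thread, so we may switch $uu'$ with every choice of $zz'$. Since $\ex(H_1)\le x/2$, Observation~\ref{obs}(b) shows that the degrees in $B'$ sum to at least $x+2|B'|$. Thus there are at least $x+2|B'|-2k\ge x$ choices of $zz'$.
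\end{proof}

By Claim~\ref{cl:2}, we have $|\cA_k|\le(4r/x)|\cA_{k+1}|$ for $k<r$. Let $\ell=\lceil5s/4\rceil$. As $s\ge8r\ge8$, we have $4\ell^2\le8s^2$ and $\ell-r\ge9s/8$. Claim~\ref{cl:1} gives $|\cA_k|\le(96s/N)|\cA_{k+1}|$ for $r\le k<\ell$. Therefore
$$|\cA_0|\le\Big(\frac{4r}x\Big)^r\Big(\frac{96s}N\Big)^{9s/8}|\Omega|.$$
There are at most $(eN/s)^s$ choices of $B$ of size $s$, and $e\cdot96^{9/8}\eta^{1/8}\le e^{-1}$. By Observation~\ref{obs}(c), every witness has at least $8r$ branch vertices. So the proportion of $r$-split graphs is at most $(4r/x)^r\sum_{s\ge8r}e^{-s}$, and the lemma follows.
\end{proof}

\section{The Proof of Theorem \ref{thm:sep}}

We need two deterministic lemmas. The first is a standard consequence of the definition of treewidth.

\begin{lemma}\label{lem:parts}
Let $a,q,w$ be positive integers. If $\tw(H)<w$ and $f(H)\ge2q(a+w)$, then there are a set $S$ of at most $qw$ vertices and $q$ disjoint unions of components $A_1,\dots,A_q$ of $H-S$ with $f(A_i)\ge a$ for every $i$.
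\end{lemma}

The second replaces the union bound over $S$. Let $\cY_r(H)$ be the family of vertex sets of the graphs $\core(H-S)$ with $|S|\le r$. Call a set $X$ \emph{essential} in $H$ if every $v\in X$ is a branch vertex of $H-(X\sm\{v\})$.

\begin{lemma}\label{lem:guess}
For every graph $H$ and every positive integer $r$,
\begin{enumerate}[(a)]
\item $\displaystyle\sum_{Y\in\cY_r(H)}\binom{\ex(H[Y])+r}{r}^{-1}\le(r+1)12^r$, and
\item $\displaystyle\sum_{X}\binom{\ex(H-X)+r}{r}^{-1}\le(r+1)12^r$, where $X$ ranges over the essential sets of size at most $r$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Let $G=G(\cD)$, and put $q=2^{101}$, $w=2t$, $r=qw$ and $a=8r$. Define $C_1$ by $C_1t=2q(a+w)$. It does not depend on $t$.

Suppose that $\tw(G)\le t$ and $f(G)\ge C_1t$. Take $S$ and $A_1,\dots,A_q$ from Lemma~\ref{lem:parts}, and let $K=\core(G-S)$. The graphs $\core(A_i)$ are disjoint unions of components of $K$, each with $f\ge8r$. Fewer than $1/\eta$ of them contain more than a proportion $\eta$ of the branch vertices of $K$, and at most one has more than half its excess. Hence $K$ is $r$-split. So it suffices to bound the probability that $G[Y]$ is $r$-split for some $Y\in\cY_r(G)$.

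Fix a set $Y$. Condition on the edges of $G$ that are not contained in $Y$, and on the event that $G[Y]$ has minimum degree at least $2$ and no cyclic component. Then $G[Y]$ is uniform on a set $\Omega$ as in Lemma~\ref{lem:split}, and its excess $x_Y$ is determined.

Whether $Y\in\cY_r(G)$ is also determined. Indeed, suppose that $Y$ is the vertex set of $\core(G-S)$ for one choice of $G[Y]\in\Omega$. The deletions that produce the core involve only vertices outside $Y$, and they remain valid for every other choice.

An $r$-split graph has excess $x\ge r$. For such $x$ we have $\binom{x+r}r\le(2ex/r)^r$, and so $(4r/x)^r\le(8e)^r\binom{x+r}r^{-1}$. By Lemmas~\ref{lem:split} and~\ref{lem:guess}(a), the probability in question is at most
$$2e^{-8r}(8e)^r\;\bE\sum_{Y\in\cY_r(G)}\binom{x_Y+r}r^{-1}\le2(r+1)(96e)^re^{-8r}\le e^{-r}\le e^{-2t}.\qedhere$$
\end{proof}

\subsection{The Details}

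\begin{proof}[Proof of Lemma~\ref{lem:parts}]
Take a tree decomposition with bags of size at most $w$, rooted at an empty bag. For a node $b$, let $H_b$ be induced by the vertices that appear only in bags strictly below $b$. This graph is $H$ at the root and is empty at the leaves. Choose $b$ with $f(H_b)\ge a$ and $f(H_c)<a$ for every child $c$ of $b$.

Let $S_1$ be the bag of $b$. The graph $H_b$ is a disjoint union of pieces, one for each child $c$, and each piece is a union of components of $H-S_1$. The piece of $c$ consists of $H_c$ and at most $w$ further vertices, so it has $f<a+w$. A minimal union $A_1$ of pieces with $f(A_1)\ge a$ therefore has $f(A_1)<2a+w$. It follows that
$$f(H-S_1-V(A_1))\ge f(H)-2(a+w).$$
We repeat the argument in this graph until we have $A_1,\dots,A_q$, and let $S=S_1\cup\dots\cup S_q$.
\end{proof}

The next proof adapts the randomised algorithm of Becker, Bar-Yehuda and Geiger~\cite{BBG} for finding a feedback vertex set.

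\begin{proof}[Proof of Lemma~\ref{lem:guess}]
We define a random sequence of cores, starting from $K_0=\core(H)$. If $K_i$ is empty, let $K_{i+1}=K_i$. Otherwise choose uniformly a pair $(b,b')$, where $b$ is a branch vertex of $K_i$ and $b'$ is a neighbour of $b$ in $K_i$. Select $b$ or $b'$ by a fair coin, delete it from $K_i$, and let $K_{i+1}$ be the core of the result. By Observation~\ref{obs}(b), a step has at most $12\ex(K_i)$ equally likely outcomes.

Let $S$ be a set of $j\le r$ vertices such that every $v\in S$ lies in $\core(H-(S\sm\{v\}))$, and put $x=\ex(H-S)$. Suppose that $K_i=\core(H-S_i)$ for a subset $S_i\subseteq S$ of size $i<j$. Every vertex of $S\sm S_i$ lies in $K_i$. No two of them are internal vertices of the same thread of $K_i$, since deleting one would remove the other from the core.

To each $v\in S\sm S_i$ we assign $d_{K_i}(v)$ outcomes that give $K_{i+1}=\core(K_i-v)$.
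\begin{itemize}
\item[-] If $v$ is a branch vertex, we take the outcomes in which $b=v$ and $b$ is selected.
\item[-] If $v$ is internal to a thread, we take the two outcomes in which $bb'$ is an end edge of this thread and $b'$ is selected.
\end{itemize}
Different vertices receive different outcomes. Let $A=\sum_{v\in S\sm S_i}d_{K_i}(v)\ge j-i$. By Observation~\ref{obs}(d), we have $\ex(K_i)\le x+A$. So one of the assigned outcomes occurs with probability at least
$$\frac A{12(x+A)}\ge\frac{j-i}{12(x+j-i)}.$$
Multiplying over $0\le i<j$, we obtain
\begin{equation}\label{eq:guess}
\bP[K_j=\core(H-S)]\ge12^{-j}\binom{x+j}j^{-1}\ge12^{-r}\binom{x+r}r^{-1}.
\end{equation}

Every $Y\in\cY_r(H)$ arises from an inclusion-minimal set $S$, and such a set has the property assumed above. For fixed $j$, the events in~\eqref{eq:guess} are disjoint for different cores. Summing over $0\le j\le r$ proves (a).

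If $S$ is essential, then every vertex of $S\sm S_i$ is a branch vertex of $K_i$. The bound in~\eqref{eq:guess} then holds for the event that the first $j$ selected vertices form $S$. For fixed $j$ these events are disjoint, which proves (b).
\end{proof}

\section{The Proof of Theorem \ref{thm:hubs}}

We may assume that $t<n$. Put $T=T_t$, $L=2^{20}$ and $C_2=128(L+19)$. For each set $X$ of at most $t$ vertices, we define two sets of graphs with degree sequence $\cD$:
\begin{align*}
\cB_X&=\{G:X\text{ is essential in }G,\ \ex(G-X)\le t,\ \ex(G-T)\ge C_2t\},\\
\cG_X&=\{G:X\text{ is essential in }G,\ \ex(G-X)\ge Lt\}.
\end{align*}

Every graph $G$ with $f(G)\le t$ and $\ex(G-T)\ge C_2t$ lies in some $\cB_X$. To see this, start with a set $X$ of at most $t$ vertices such that $\ex(G-X)=0$. As long as some $v\in X$ is not a branch vertex of $G-(X\sm\{v\})$, remove $v$ from $X$. By Observation~\ref{obs}(d), each removal increases $\ex(G-X)$ by at most $1$.

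We compare $\cB_X$ with $\cG_X$ by means of a variant of the Curveball trade~\cite{CBS}. Let $u$ and $v$ be distinct vertices with $d_u\ge d_v$. A \emph{trade at $(u,v)$} has two steps, and neither involves the edge $uv$ if it is present.
\begin{enumerate}[(1)]
\item For each common neighbour $y$ of $u$ and $v$, pair $vy$ with $uy$. Pair the remaining edges at $v$ with remaining edges at $u$, using a uniformly random injection.
\item For each pair $vy,uy'$, toss a fair coin. On heads, replace these edges by $uy$ and $vy'$.
\end{enumerate}
We regard edges as keeping their identity, so that on heads one end moves from $v$ to $u$ and another moves from $u$ to $v$. The resulting graph is simple and has the same degrees. It admits the same number of injections, and the same pairing and coins undo the trade. Hence a trade takes $G$ to $G'$ with the same probability as it takes $G'$ to $G$.

Write $X\sm T=\{v_1,\dots,v_j\}$. Since $|X|\le|T|$, we can fix distinct vertices $u_1,\dots,u_j$ of $T\sm X$, and then $d_{u_i}\ge d_{v_i}$ for all $i$. Let $U=\{u_1,\dots,u_j\}$. Let $p_X(G,G')$ be the probability that trades at $(u_1,v_1),\dots,(u_j,v_j)$, in this order, take $G$ to $G'$. It is also the probability that the trades in reverse order take $G'$ to $G$.

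\begin{lemma}\label{lem:forward}
If $G\in\cB_X$, then $\sum_{G'\in\cG_X}p_X(G,G')\ge2^{-18t-1}$.
\end{lemma}

\begin{lemma}\label{lem:backward}
If $G'\in\cG_X$, then $\sum_{G\in\cB_X}p_X(G,G')\le e^{-\ex(G'-X)/512}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hubs}]
The two lemmas give
$$|\cB_X|\le2^{18t+1}\sum_{G'\in\cG_X}e^{-\ex(G'-X)/512}.$$
If $x=yt$ with $y\ge L$, then
$$\binom{x+t}te^{-x/512}\le\big(e(1+y)e^{-y/512}\big)^t\le e^{-100t}.$$
We sum over $X$, exchange the order of summation, and apply Lemma~\ref{lem:guess}(b) to each $G'$. This shows that $G(\cD)$ lies in some $\cB_X$ with probability at most $2^{18t+1}e^{-100t}(t+1)12^t\le e^{-2t}$.
\end{proof}

\subsection{The Details}

Both lemmas use the fact that the excess is robust under random deletion of edges at a small set of vertices.

\begin{lemma}\label{lem:thin}
Let $Z$ be a set of at most $t$ vertices of a graph $H$. Obtain $H'$ by keeping each edge that meets $Z$ independently with probability at least $1/4$, and keeping all other edges. Then $\ex(H')\ge\ex(H)/128-t$ with probability at least $1-e^{-\ex(H)/512}$.
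\end{lemma}

\begin{proof}
A \emph{unit} is one of the following: an edge inside $Z$, an edge from $Z$ to a component of $H-Z$ that contains a cycle, or a pair of edges from $Z$ to the same tree component of $H-Z$. Take a maximal family of disjoint units, and let $m$ be its size. Once their edges are removed, $Z$ is independent, has no edge to a component with a cycle, and has at most one edge to each tree component. Hence $\ex(H)\le\ex(H-Z)+2m$.

If $m\le\ex(H)/4$, then $\ex(H')\ge\ex(H-Z)\ge\ex(H)/2$. So assume that $m>\ex(H)/4$. The units survive independently, each with probability at least $1/16$. By Chernoff's inequality, at least $m/32$ of them survive with probability at least $1-e^{-m/128}$.

In that case, consider the subgraph formed by $Z$, the surviving units, and the components of $H-Z$ that they meet. A tree met by $i\ge1$ surviving units contributes $2i-1\ge i$ to the number of edges minus the number of vertices. Every other surviving unit contributes at least $1$, and $Z$ contributes at least $-t$. So $\ex(H')\ge m/32-t$.
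\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:backward}]
Perform the trades in reverse order, starting from $G'$. Each pair contains exactly one end at a vertex of $U$, and each vertex takes part in at most one trade. So we may toss the coins in advance, one for each end of an edge of $G'$ at $U$.

An edge of $G'-X$ is unchanged if all its ends at $U$ have tails. These events are independent, and each has probability at least $1/4$. By Lemma~\ref{lem:thin}, with probability at least $1-e^{-\ex(G'-X)/512}$ the resulting graph $G$ satisfies $\ex(G-X)\ge Lt/128-t>t$. Then $G\notin\cB_X$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forward}]
We first find a subgraph which certifies that $X$ is essential and has few edges that can be traded. Let $v\in X$, and choose three edges at $v$ in $\core(G-(X\sm\{v\}))$. If one of them leads to a tree component of $G-X$, then $v$ has a second edge to this component, and we choose that edge too. In the graph formed by $G-X$ and the chosen edges, each of the first three edges lies on a cycle through $v$ or on a path from $v$ to a cycle of $G-X$. The union $W_v$ of these cycles and paths has minimum degree at least $2$, and $v$ has degree between $3$ and $6$ in it.

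Let $W=\bigcup_{v\in X}W_v$. Then $X$ is essential in every graph that contains $W$. Moreover, $W$ has minimum degree at least $2$ and
$$e(W)-v(W)\le\ex(G-X)+6t\le7t.$$
So $\sum_{y\in V(W)}(d_W(y)-2)\le14t$. As $|X\cup U|\le2t$, the edges of $W$ have at most $18t$ ends in $X\cup U$.

Now perform the trades starting from $G$, with the following modification: whenever a pair contains an edge of $W$, we treat its coin as tails. At most $18t$ coins are overridden in any run. Hence every event for the resulting graph $G'$ has true probability at least $2^{-18t}$ times its modified probability. In the modified process $W\subseteq G'$, so $X$ is essential in $G'$. It remains to show that $\ex(G'-X)\ge Lt$ with modified probability at least $1/2$.

This time we toss the coins in advance for the ends of edges of $G$ at $X\sm T$. Let $H=G-T$, and let $H'$ be the spanning subgraph of $H$ consisting of the edges all of whose ends at $X\sm T$ have heads. By Lemma~\ref{lem:thin}, we have $\ex(H')\ge(L+18)t$ with probability at least $1/2$.

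An edge of $H$ has no end at $u_i$ before the trade at $(u_i,v_i)$. So if it has an end at $v_i$, then it is paired in this trade. Thus, apart from at most $18t$ edges affected by overridden coins, every edge of $H'$ has each of its ends at some $v_i$ moved to the corresponding $u_i$, while its other ends do not move. Since $H$ contains no vertex of $U$, these edges form an isomorphic copy in $G'-X$ of $H'$ minus at most $18t$ edges. Hence $\ex(G'-X)\ge\ex(H')-18t$, as required.
\end{proof}

\section{The Proof of Theorem \ref{thm:explicit}}

In this section $\Lambda=o(M)$ and $G=G(\cD)$. All asymptotic estimates are for $M\to\infty$ with $\epsilon$ fixed. Passing to subsequences, we may assume that $\kappa_{1+\epsilon}(\cD)$ is either bounded or tends to infinity. In the first case the lower bound is trivial. So, by Theorem~\ref{thm:main} and the monotonicity of the excess, it is enough to prove the next two lemmas.

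\begin{lemma}\label{lem:sub}
If $k=\kappa_{1-\epsilon}(\cD)$, then $\ex(G-T_k)$ is bounded in probability.
\end{lemma}

\begin{lemma}\label{lem:super}
Let $k=\kappa_{1+\epsilon}(\cD)-1\to\infty$. There is a $c'=c'(\epsilon)>0$ such that $\ex(G-T_{\lceil k/4\rceil})\ge c'k$ with probability $1-o(1)$.
\end{lemma}

\subsection{The Details}

The first part of the following estimate is due to Gao and Ohapkin~\cite{GO}, and builds on the switchings of McKay~\cite{McKay}. We include the short proof.

\begin{lemma}\label{lem:edge}
Let $F$ be a graph with at most $M/8$ edges, and condition on the event $F\subseteq G$, assumed to have positive probability. Put $M'=M-2e(F)$ and $d'_v=d_v-d_F(v)$.
\begin{enumerate}[(a)]
\item Uniformly over pairs $vw\notin E(F)$, we have $\bP[vw\in E(G)]=(1+o(1))\frac{d'_vd'_w}{M'+d'_vd'_w}$.
\item If a set of pairs outside $E(F)$ contains $\mu\to\infty$ edges of $G$ in expectation, then it contains $(1+o(1))\mu$ edges with probability $1-o(1)$.
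\end{enumerate}
\end{lemma}

\begin{proof}
We switch only edges outside $F$. At most $2\Lambda$ oriented edges start in any closed neighbourhood $N[y]$. Let $p$ be the probability in (a).

If $vw$ is an edge, choose an oriented edge $ab$ with $a\notin N[v]$ and $b\notin N[w]$, and replace $vw,ab$ by $va,wb$. There are at least $M'-4\Lambda$ choices, and each graph is obtained at most $d'_vd'_w$ times. So $p(M'-4\Lambda)\le(1-p)d'_vd'_w$.

If $vw$ is not an edge, choose edges $vv'$ and $ww'$, and an oriented edge $ab$ that avoids $v$ and $w$ and has $a\notin N[v']$ and $b\notin N[w']$. Replace these three edges by $vw,v'a,w'b$. There are at least $d'_vd'_w(M'-8\Lambda)$ choices, and each graph is obtained at most $(M')^2$ times. So $(1-p)d'_vd'_w(M'-8\Lambda)\le p(M')^2$. Together, the two inequalities prove (a).

The same estimate holds after one edge is added to $F$. Hence two distinct pairs are both edges with probability at most $1+o(1)$ times the product of their probabilities. Chebyshev's inequality gives (b).
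\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sub}]
Let $M_0=(1-\epsilon/3)M$ and $\ell_0=\lfloor\epsilon M/8\rfloor$. Applying Lemma~\ref{lem:edge}(a) edge by edge, we find that a graph $F$ with at most $\ell_0$ edges lies in $G$ with probability at most
$$M_0^{-e(F)}\prod_vd_v(d_v-1)\cdots(d_v-d_F(v)+1).$$
By the choice of $k$, we have $\nu:=\sum_{i>k}d_i(d_i-1)/M_0\le1-\epsilon/2$. So the expected number of paths on $\ell_0$ vertices in $G-T_k$ is at most $M^2M_0^{-1}\nu^{\ell_0-2}=o(1)$.

A \emph{bicycle} is a path together with two further edges, one from each end of the path to another vertex of the path. Every graph of positive excess contains a bicycle, so the excess of a graph is at most its number of bicycles. The expected number of bicycles in $G-T_k$ with fewer than $\ell_0$ vertices is at most
$$\sum_{\ell\ge1}\ell^2\,\nu^\ell\,\frac{d_{k+1}^2}{M_0}=O(1),$$
because $d_{k+1}(d_{k+1}-1)\le M$. Markov's inequality completes the proof.
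\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:super}]
Let $D=d_{\lceil k/2\rceil}$. We distinguish two cases.

\medskip\noindent\textbf{Case 1:} $kD^2\ge200M$.

By Lemma~\ref{lem:edge}(a), each pair of vertices in $T_{\lceil k/2\rceil}\sm T_{\lceil k/4\rceil}$ is an edge with probability at least $(200-o(1))/k$. By Lemma~\ref{lem:edge}(b), this set spans at least $2k$ edges with probability $1-o(1)$. It then induces a graph of excess at least $k$.

\medskip\noindent\textbf{Case 2:} $kD^2<200M$.

Put $d=d_k$. Then $2\le d\le D$ and $D^2=o(M)$. By the choice of $k$,
\begin{equation}\label{eq:sum}
(1+\epsilon)M<\sum_{i>k}d_i(d_i-1)\le(1+\epsilon)M+d^2\le3M.
\end{equation}
Let $j=\lceil\sqrt k\rceil$, $\delta=\epsilon^2/1000$, $h=\delta M/d$ and $\ell=\lceil4h/\epsilon\rceil$. Note that $h\to\infty$ and $\ell\le\epsilon M/(200d)$.

We explore $G$, keeping a set of \emph{visited} vertices and a graph $F$ of exposed edges. Initially the visited vertices are those of $T_k\sm T_{k-j}$, and $F$ has no edges. In each step we take the smallest visited vertex $v$ that has an unexposed edge, and expose one of its unexposed edges $vw$ uniformly at random. If $w$ is already visited, we call $vw$ a \emph{collision}. If $w$ is unvisited and $w>k$, then $w$ becomes visited. Given the history, $G$ is uniform among the graphs with degree sequence $\cD$ that contain $F$.

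Let $X_i$ be the sum of $d'_v$ over the visited vertices after $i$ steps, so $X_0\ge jd$. Let $\tau$ be the first $i$ for which $X_i\ge h$ or $X_i\le\epsilon i/4$. Then $\tau\le\ell$.

Consider a step taken at a time $i<\tau$. By Lemma~\ref{lem:edge}(a), it leads to an unvisited vertex $w>k$ with probability between $(1-o(1))d_w/M$ and $2d_w/M$, and then $X_{i+1}-X_i=d_w-2$. It is a collision with probability at most $2X_i/M\le2\delta$, and then the increment is $-2$. Otherwise the increment is $-1$.

The degrees of the visited vertices sum to at most $X_i+2i\le3\ell$. So these vertices contribute at most $3\ell d\le3\epsilon M/200$ to the sum in~\eqref{eq:sum}. Conditionally on the history, we obtain
$$\bE[X_{i+1}-X_i]\ge\frac\epsilon2\qquad\text{and}\qquad\bE[(X_{i+1}-X_i)^2]\le4+6d\le8d.$$
Let $\lambda=\epsilon/(32d)$. Since $e^{-y}\le1-y+y^2$ for $y\ge-1$, the process $\exp(-\lambda(X_i-\epsilon i/4))$, stopped at $\tau$, is a supermartingale. Hence
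$$\bP[X_\tau\le\epsilon\tau/4]\le e^{-\lambda X_0}\le e^{-\epsilon j/32}=o(1).$$
So we may condition on a history in which $X:=X_\tau\ge h$.

Let $A$ be the set of visited vertices at time $\tau$. It is disjoint from $T_{\lceil k/4\rceil}$, and its vertices have degree at most $D$. The graph $F[A]$ consists of a spanning forest with $j$ components together with the collisions. If there are at least $k$ collisions,     then $\ex(G[A])\ge k-j$ and we are done.

Suppose that there are fewer, and consider the sum of $d'_vd'_w$ over the ordered pairs in $A^2$, which equals $X^2$. The pairs with $v=w$ contribute at most $XD$. The edges of the forest contribute at most $2XD$, as we see by charging each edge to its end further from the root. The collisions contribute at most $2kD^2$. All these contributions are $o(X^2)$, because
$$\frac Dh\le\frac{200}{\delta k}\qquad\text{and}\qquad\frac{kD^2}{h^2}\le\frac{200d^2}{\delta^2M}.$$
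By Lemma~\ref{lem:edge}(a), the expected number of unexposed edges inside $A$ is therefore at least
$$\frac{X^2}{5M}\ge\frac{\delta^2M}{5d^2}\ge\frac{\delta^2k}{1000}.$$
By Lemma~\ref{lem:edge}(b), we have $\ex(G[A])\ge\delta^2k/2000-j$ with probability $1-o(1)$. As $j=o(k)$, the lemma follows.
\end{proof}

\section{Applications of Theorems \ref{thm:main} and \ref{thm:explicit}}\label{sec:app}

We begin with a family of sequences that need not satisfy $\Lambda=o(M)$. They may be dense, or consist almost entirely of vertices of degree $2$.

\begin{corollary}
Fix $\epsilon>0$. Suppose that $d_n\ge2$, that the number $N$ of degrees larger than $2$ tends to infinity, and that
$$\sum_{i\le\epsilon N}(d_i-2)\le\Big(\frac12-\epsilon\Big)\sum_{i=1}^n(d_i-2).$$
Then $\tw(G(\cD))=\Theta(N)$ with probability $1-o(1)$.
\end{corollary}

\begin{proof}
Let $x=\frac12\sum_i(d_i-2)\ge N/2$. For $k\le\epsilon N$, counting the edges and vertices of $G-T_k$ gives
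$$k+\ex(G-T_k)\ge x-\sum_{i\le k}(d_i-2)\ge2\epsilon x\ge\epsilon N.$$
Hence $\varphi(G)\ge\epsilon N$. Also $\varphi(G)\le N$, since $G-T_N$ has maximum degree at most $2$. Now apply Theorem~\ref{thm:main}.
\end{proof}

The sequence $(n-1,3,\dots,3)$ shows that the constant $1/2$ cannot be increased.

Next we consider minors. A graph $G$ has no complete minor of order $\varphi(G)+4$. Conversely, for random graphs, a large value of $\varphi$ forces every fixed minor. In particular, whatever the degree sequence, $G(\cD)$ is unlikely to be planar and to have large treewidth.

\begin{corollary}\label{cor:minor}
For every graph $F$ there is a $t_0$ such that, for every $\cD$ and every $t\ge t_0$, the probability that $\varphi(G(\cD))\ge t$ and $G(\cD)$ has no $F$-minor is at most $e^{-\lfloor t/(2C)\rfloor}$.
\end{corollary}

\begin{proof}
Demaine and Hajiaghayi~\cite{DH} proved that there is a $c_F>0$ such that every $F$-minor-free graph $G$ has a $g\times g$ grid minor with $g\ge c_F\tw(G)-1$. The parameter $f$ does not increase when taking minors. The grid contains $\lfloor g/3\rfloor^2$ disjoint $3\times3$ grids, each of positive excess, so $\lfloor g/3\rfloor^2\le f(G)\le\varphi(G)$. Thus $\tw(G)<\varphi(G)/(2C)$ once $\varphi(G)\ge t_0$, for a suitable $t_0$. Apply Theorem~\ref{thm:main} with $\lfloor t/(2C)\rfloor$ in place of $t$.
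\end{proof}

Finally, we turn to power laws. Fix $\beta>1$, let $A\to\infty$ and $\Delta\le A^{1/\beta}$, and suppose that $\cD$ has $n_i=\lfloor Ai^{-\beta}\rfloor$ vertices of degree $i$ for $1\le i\le\Delta$. We add one vertex of degree $1$ if the parity requires it. Then $n=\Theta(A)$. The case $\Delta=\lfloor A^{1/\beta}\rfloor$ is the model of Aiello, Chung and Lu~\cite{ACL}, who showed that there is a giant component for $\beta<\beta_0$. Here $\beta_0=3.478\ldots$ solves $\zeta(\beta-2)=2\zeta(\beta-1)$.

\begin{corollary}
The following statements hold.
\begin{enumerate}[(a)]
\item Let $\Delta=\lfloor A^{1/\beta}\rfloor$. If $\beta>\beta_0$, then $\tw(G(\cD))$ is bounded in probability. With probability $1-o(1)$, it is $\Theta(n)$ if $2<\beta<\beta_0$, and $\Theta(n/\log n)$ if $\beta=2$.
\item Let $1<\beta<2$, $\Delta\to\infty$ and $\Delta=o(A^{1/\beta})$. Then, with probability $1-o(1)$,
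$$\tw(G(\cD))=\Theta\big(n\,\Delta^{-(\beta-1)(2-\beta)/(3-\beta)}\big).$$
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Theorem~\ref{thm:explicit}. If $\beta>2$, then $M=\Theta(n)$ and any $o(n)$ degrees sum to $o(n)$, so $\Lambda=o(M)$. For $\beta>\beta_0$ we have $\kappa_{1-\epsilon}=0$ for small $\epsilon$. For $2<\beta<\beta_0$ there are constants $K$ and $\epsilon$ with $\sum_{i\le K}i(i-1)n_i>(1+\epsilon)M$. Then $\kappa_{1+\epsilon}=\Theta(n)$, since $\Theta(n)$ vertices have degree larger than $K$.

If $\beta=2$, then $M=\Theta(n\log n)$. More than $\Delta$ vertices have degree at least $\Delta/4$, and their degrees sum to $O(n)$, so $\Lambda=o(M)$. In (b) we have $M=\Theta(n\Delta^{2-\beta})$ and $\Lambda\le\Delta^2=o(M)$.

In both of these cases, if $d\to\infty$ and $d=o(\Delta)$, then
$$\sum_{i\le d}i(i-1)n_i=\Theta(nd^{3-\beta})\qquad\text{and}\qquad\sum_{i>d}n_i=\Theta(nd^{1-\beta}).$$
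So, for every fixed $\rho>0$, we have $\kappa_\rho=\Theta(nd^{1-\beta})$ with $d=(M/n)^{1/(3-\beta)}$. This gives the stated orders.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AC} L.~Addario-Berry and G.~Crudele, \emph{Universal diameter bounds for random graphs with given degrees}, preprint, 2025.

\bibitem{ARYa} L.~Addario-Berry, B.~Reed and C.~Yap, \emph{Diameters and mixing times for giant components of random graphs with given degrees}, arXiv:2605.16511.

\bibitem{ARYu} L.~Addario-Berry, B.~Reed and D.~C.~Yuan, \emph{What is the probability that a random graph with a given degree sequence is connected?}, arXiv:2604.25725.

\bibitem{ACL} W.~Aiello, F.~Chung and L.~Lu, \emph{A random graph model for massive graphs}, Proc. STOC 2000, 171--180.

\bibitem{AJB} R.~Albert, H.~Jeong and A.-L.~Barab\'asi, \emph{Error and attack tolerance of complex networks}, Nature \textbf{406} (2000), 378--382.

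\bibitem{BBG} A.~Becker, R.~Bar-Yehuda and D.~Geiger, \emph{Randomized algorithms for the loop cutset problem}, J. Artificial Intelligence Res. \textbf{12} (2000), 219--234.

\bibitem{CBS} C.~J.~Carstens, A.~Berger and G.~Strona, \emph{A unifying framework for fast randomization of ecological networks with fixed (node) degrees}, MethodsX \textbf{5} (2018), 773--780.

\bibitem{CEBH} R.~Cohen, K.~Erez, D.~ben-Avraham and S.~Havlin, \emph{Breakdown of the Internet under intentional attack}, Phys. Rev. Lett. \textbf{86} (2001), 3682--3685.

\bibitem{DH} E.~D.~Demaine and M.~Hajiaghayi, \emph{Linearity of grid minors in treewidth with applications through bidimensionality}, Combinatorica \textbf{28} (2008), 19--36.

\bibitem{DEK} T.~A.~Do, J.~Erde and M.~Kang, \emph{A note on the width of sparse random graphs}, J. Graph Theory \textbf{106} (2024).

\bibitem{GO} P.~Gao and Y.~Ohapkin, \emph{Subgraph probability of random graphs with specified degrees and applications to chromatic number and connectivity}, Random Structures Algorithms \textbf{62} (2023), 911--934.

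\bibitem{Gao} Y.~Gao, \emph{Treewidth of Erd\H os--R\'enyi random graphs, random intersection graphs, and scale-free random graphs}, Discrete Appl. Math. \textbf{160} (2012), 566--578.

\bibitem{Janson} S.~Janson, \emph{On percolation in random graphs with given vertex degrees}, Electron. J. Probab. \textbf{14} (2009), 86--118.

\bibitem{JPRR} F.~Joos, G.~Perarnau, D.~Rautenbach and B.~Reed, \emph{How to determine if a random graph with a fixed degree sequence has a giant component}, Probab. Theory Related Fields \textbf{170} (2018), 263--310.

\bibitem{Kloks} T.~Kloks, \emph{Treewidth: Computations and Approximations}, Lecture Notes in Computer Science 842, Springer, 1994.

\bibitem{Kri} M.~Krivelevich, \emph{Finding and using expanders in locally sparse graphs}, SIAM J. Discrete Math. \textbf{32} (2018), 611--623.

\bibitem{LLO} C.~Lee, J.~Lee and S.~Oum, \emph{Rank-width of random graphs}, J. Graph Theory \textbf{70} (2012), 339--347.

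\bibitem{McKay} B.~D.~McKay, \emph{Subgraphs of random graphs with specified degrees}, Congr. Numer. \textbf{33} (1981), 213--223.

\bibitem{MR} M.~Molloy and B.~Reed, \emph{A critical point for random graphs with a given degree sequence}, Random Structures Algorithms \textbf{6} (1995), 161--180.

\bibitem{PS} G.~Perarnau and O.~Serra, \emph{On the tree-depth of random graphs}, Discrete Appl. Math. \textbf{168} (2014), 119--126.

\bibitem{WAPL} Y.~Wu, P.~Austrin, T.~Pitassi and D.~Liu, \emph{Inapproximability of treewidth, one-shot pebbling, and related layout problems}, J. Artificial Intelligence Res. \textbf{49} (2014), 569--600.

\end{thebibliography}

\end{document}
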